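\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\s}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\RCD}{\mathsf{RCD}}
\DeclareMathOperator{\CD}{\mathsf{CD}}
\DeclareMathOperator{\Susp}{Susp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Alexandrov $3$-spaces and Ricci curvature]{A short proof of the classification of Alexandrov three-spaces with positive or nonnegative Ricci curvature}
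\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification, due to Deng, Galaz-Garc\'ia, Guijarro and Munn, of closed three-dimensional $\CD^*(2,3)$- and $\CD^*(0,3)$-Alexandrov spaces. The Ricci bound is lifted to the orientable branched double cover by a single gradient estimate, without any study of geodesics through the branch points. Our list includes $\RP^3\#\Susp(\RP^2)$, which the original statement omits.
\end{abstract}

\maketitle

\section{Introduction}

Alexandrov spaces carry a lower sectional curvature bound in the sense of triangle comparison. In dimension three, a closed one (that is, a compact one without boundary) is a topological manifold away from finitely many points, near each of which it is a cone over $\RP^2$. Galaz-Garc\'ia and Guijarro \cite{GG} studied the topology of such spaces under positive or nonnegative curvature.

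Lower Ricci bounds for metric measure spaces were introduced by Lott and Villani \cite{LV} and by Sturm \cite{Sturm}. We use the reduced curvature-dimension condition $\CD^*(K,N)$ of Bacher and Sturm \cite{BS}. Deng, Galaz-Garc\'ia, Guijarro and Munn \cite{DGGM} extended the results of \cite{GG} to the following class.

\begin{definition}
A \emph{$\CD^*(K,3)$-Alexandrov space} is a three-dimensional Alexandrov space, with an arbitrary lower curvature bound, that satisfies $\CD^*(K,3)$ with respect to its Hausdorff measure $\Haus^3$.
\end{definition}

The purpose of this note is to give a simpler proof of their two theorems. The first is the counterpart of Hamilton's theorem \cite{Hamilton}.

\begin{theorem}\label{THM:POS}
A closed $\CD^*(2,3)$-Alexandrov space is homeomorphic to a spherical space form if it is a topological manifold, and to the suspension $\Susp(\RP^2)$ if it is not.
\end{theorem}

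We prove it in Section~\ref{SEC:POS}. In the second theorem, $\s^2\tilde\times\s^1$ is the non-orientable sphere bundle over the circle, and connected sums are formed at manifold points.

\begin{theorem}\label{THM:NONNEG}
The following holds for every closed $\CD^*(0,3)$-Alexandrov space $X$.
\begin{enumerate}
\item When $X$ is a topological manifold, it is either isometric to a flat manifold or homeomorphic to a spherical space form or to one of
\[
\s^2\times\s^1,\qquad \s^2\tilde\times\s^1,\qquad \RP^2\times\s^1,\qquad \RP^3\#\RP^3.
\]
\item Otherwise, $X$ is either isometric to $Y/\iota$, where $Y$ is a closed orientable flat $3$-manifold and $\iota$ is an orientation-reversing isometric involution with isolated fixed points, or homeomorphic to one of
\[
\Susp(\RP^2),\qquad \Susp(\RP^2)\#\Susp(\RP^2),\qquad \RP^3\#\Susp(\RP^2).
\]
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{SEC:NONNEG}. The last space is missing from the February 2016 statement of \cite[Theorem~1.3]{DGGM}. It does occur (Remark~\ref{REM:EXAMPLE}), so that statement has to be amended as above. The same omission in \cite{GG} was pointed out by Galaz-Garc\'ia, Guijarro and N\'u\~nez-Zimbr\'on \cite{GGN}.

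As in \cite{GG,DGGM}, we pass to the orientable branched double cover $Y$ of $X$ and then use either the Bonnet--Myers theorem or the splitting theorem. The difficulty is to show that $Y$ inherits the Ricci bound at the branch points. In \cite{DGGM} one first analyzes the geodesics through these points and applies Li's globalization theorem \cite{Li} to make $Y$ an Alexandrov space. One then globalizes the $\CD^*$ condition on the punctured cover, and fills in the punctures by an optimal transport argument. More recently, Deng and Pigati \cite{DP} proved that the cover inherits the bound for all non-collapsed $\RCD(K,3)$ spaces without boundary, as part of their structure theory of these spaces. This settles the three-dimensional case of a question of Brena, Bru\`e and Pigati \cite{BBP}, and it enters the classification of non-collapsed $\RCD(0,3)$ spaces by Cucinotta, Magnabosco and Semola \cite{CMS}. We use none of these results.

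Our argument rests on one observation. If $f-\Delta f$ is Lipschitz on $Y$, then $v=(1+|\nabla f|^2)^{1/3}$ satisfies $\Delta v\geq -C$ away from the branch points. Since $f$ has finite energy, $v$ lies in $L^3$, and in dimension three a point is removable for subsolutions in $L^3$. Hence $|\nabla f|$ is bounded, and Bochner's inequality extends over the branch points. The inputs are standard facts of the calculus on $\RCD$ spaces, applied only on $X$. We also avoid the classification of involutions of $\s^2\times\s^1$ and $\RP^3\#\RP^3$ used in \cite{GG,DGGM}, by reading the quotient off the splitting, as one does for the round $\s^2\times\R$ (cf.~\cite{Scott}).

The idea of deriving the $\RCD$ condition from gradient bounds across a small singular set is due to Honda \cite{Honda}; see also \cite{HS}. Powers of $1+|\nabla f|^2$ and the refined Kato inequality are used for this purpose by Antonelli and Sz\'ekelyhidi \cite[Lemma~2.7]{AS}, for eigenfunctions of metrics that are smooth off the singular set. Step~1 in the proof of Lemma~\ref{LEM:GRAD} is a version of that computation. What we add is the choice of the exponent $1/3$, the use of the resolvent, and the descent of $v$ to $X$. These remove the need for a Sobolev inequality, a compact embedding or a barrier function on $Y$.

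\section{Background and Preliminaries}

Throughout, $X$ is a closed $\CD^*(K,3)$-Alexandrov space with $K\geq0$. Integrals are taken with respect to $\Haus^3$ unless another measure is named. The letter $C$ denotes constants that may change from line to line and never depend on the radius $r$.

\subsection{Alexandrov spaces of dimension three}
We refer to \cite{BBI} for the basic theory. Balls in $X$ satisfy $\Haus^3(B_r(x))\leq Cr^3$. Each space of directions $\Sigma_x$ is homeomorphic to $\s^2$ or $\RP^2$, and $x$ has arbitrarily small neighborhoods homeomorphic to the open cone over $\Sigma_x$ \cite{Perelman}. Thus the set $S$ of points with $\Sigma_x\cong\RP^2$ is finite, $X_0=X\setminus S$ is a $3$-manifold, and $X$ is a manifold exactly when $S$ is empty. At an interior point of a geodesic, $\Sigma_x$ is a spherical suspension and hence a sphere. So $X_0$ is convex in $X$.

\subsection{The branched double cover}
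Suppose that $S\neq\emptyset$. Then $X_0$ is non-orientable. Let $\pi\colon Y_0\to X_0$ be its orientation cover, with deck involution $\iota$. The preimage of a punctured conical neighborhood of $p\in S$ is $\s^2\times(0,1)$. Adding one point over each $p\in S$ gives a closed connected orientable $3$-manifold $Y$, to which $\pi$ and $\iota$ extend. The involution $\iota$ reverses orientation and fixes only the added points. We give $Y_0$ the lifted length metric.

\begin{lemma}\label{LEM:COVER}
The completion of $Y_0$ is $Y$. The map $\pi$ is a local isometry on $Y_0$, the map $\iota$ is an isometry of $Y$, and $Y/\iota$ is isometric to $X$.
\end{lemma}

\begin{proof}
Since $X_0$ is convex, $\pi$ is a local isometry on $Y_0$, and lifting geodesics gives
\[
d(\pi y,\pi z)=\min\{d(y,z),\,d(y,\iota z)\}\qquad\text{for } y,z\in Y_0 .
\]
Let $V$ be a conical neighborhood of $p\in S$, let $W=\pi^{-1}(V\setminus\{p\})$, and fix $y\in W$. The function $z\mapsto d(y,z)-d(y,\iota z)$ changes sign under $\iota$, so it has a zero $z$ in the connected set $W$. There $d(y,z)=d(\iota y,z)=d(\pi y,\pi z)$, whence $d(y,\iota y)\leq2\diam V$. It follows that $\diam W\leq3\diam V$. As $V$ is arbitrarily small, the completion has exactly one point over $p$, with the same neighborhoods as in $Y$. The remaining claims follow by continuity.
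\end{proof}

\subsection{Lower Ricci curvature bounds}
A metric measure space is \emph{infinitesimally Hilbertian} if its Sobolev space $W^{1,2}$ is a Hilbert space. In that case Lipschitz functions are dense in $W^{1,2}$, the usual calculus rules hold, and the Laplacian $\Delta$ is a self-adjoint operator generating a Markov semigroup $P_t$. The quantity $|\nabla f|$ on an open set depends only on the restriction of $f$, the metric and the measure to that set. See \cite{AGS} for these facts. For $U$ open, $u\in W^{1,2}_\loc(U)$ and $h\in L^1_\loc(U)$, we write $\Delta u\geq h$ on $U$ if
\[
-\int\ip{\nabla u}{\nabla\varphi}\geq\int h\varphi
\]
for all nonnegative $\varphi\in W^{1,2}\cap L^\infty$ with compact support in $U$. This is a local condition.

An infinitesimally Hilbertian $\CD^*(K,N)$ space is called $\RCD^*(K,N)$. Alexandrov spaces are infinitesimally Hilbertian \cite{GKO}, so $X$ is $\RCD^*(K,3)$. We will verify this condition on $Y$ through the following characterization.

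\begin{theorem}[{\cite[Theorem~7]{EKS}, \cite{AMS}}]\label{THM:BE}
A compact, infinitesimally Hilbertian length space, with a finite measure $m$ of full support, is $\RCD^*(K,N)$ if and only if the following two conditions hold.
\begin{itemize}
\item[(SL)] Every $u\in W^{1,2}$ with $|\nabla u|\leq1$ has a $1$-Lipschitz representative.
\item[(BE)] If $f,\varphi\in D(\Delta)$ satisfy $\Delta f\in W^{1,2}$, $\varphi\geq0$ and $\varphi,\Delta\varphi\in L^\infty$, then
\[
\frac12\int|\nabla f|^2\Delta\varphi\,dm\geq\int\Big(\frac{(\Delta f)^2}{N}+\ip{\nabla f}{\nabla\Delta f}+K|\nabla f|^2\Big)\varphi\,dm .
\]
\end{itemize}
\end{theorem}

We also need three standard facts about analysis on $X$.
\begin{itemize}
\item[(a)] \emph{Heat flow} \cite{AGS,JLZ}. For $t>0$, the operator $P_t$ preserves integrals, maps $L^2$ into $L^\infty$, and maps bounded functions to Lipschitz functions.
\smallskip
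\item[(b)] \emph{Cut-offs} \cite[Lemma~3.1]{MN}, \cite[Lemma~2.4]{ZZ}. For $x\in X$ and $0<r\leq1$ there is a Lipschitz function $\eta\colon X\to[0,1]$, equal to $1$ on $B_r(x)$ and supported in $B_{2r}(x)$, with $\Delta\eta\in W^{1,2}$ and $r|\nabla\eta|+r^2|\Delta\eta|\leq C$.
\smallskip
\item[(c)] \emph{Bochner's inequality.} Let $U\subset X$ be open and let $f$ and $\Delta f$ belong to $W^{1,2}_\loc\cap L^\infty_\loc(U)$. Then so does $|\nabla f|^2$. The Hessian $H$ of $f$ is, almost everywhere, a symmetric operator on a three-dimensional Euclidean space, and its Hilbert--Schmidt norm $|H|$ lies in $L^2_\loc(U)$. Moreover $\tr H=\Delta f$, $\nabla|\nabla f|^2=2H\nabla f$, and
\begin{equation}\label{EQ:BOCHNER}
\tfrac12\Delta|\nabla f|^2\geq|H|^2+\ip{\nabla f}{\nabla\Delta f}+K|\nabla f|^2\quad\text{on }U.
\end{equation}
\end{itemize}

The first assertion of (c) is \cite[Theorem~3.5]{ZZ}. The others are usually stated for test functions, that is, Lipschitz functions on $X$ with Laplacian in $W^{1,2}$. See \cite[Theorem~3.3.8 and Proposition~3.3.22]{Gigli} and, for the dimension and the trace, \cite[Theorem~1.12]{DPG} and \cite[Proposition~3.2]{Han}. They localize as follows. If $\eta$ is a cut-off as in (b) supported in $U$, then the first assertion, applied to $f\pm\eta$, gives $\ip{\nabla f}{\nabla\eta}\in W^{1,2}$. Hence $\eta f$ is a test function.

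Condition (SL) also localizes: if $u\in W^{1,2}_\loc(U)$ and $|\nabla u|\leq1$, then $u$ has a locally $1$-Lipschitz representative. To see this near $x\in U$, take $r$ small and apply (SL) to the functions $u-c$, $c\in\mathbb{Q}$, truncated between $\pm\max\{r-d(x,\cdot),0\}$.

\section{The Ricci bound on the branched cover}

In this section $S\neq\emptyset$, and we prove the following result.

\begin{proposition}\label{PRO:MAIN}
The space $(Y,d,\Haus^3)$ is $\RCD^*(K,3)$.
\end{proposition}

The open set $Y_0$ has full measure and is locally isometric to $X$. Therefore the parallelogram identity for gradients holds almost everywhere on $Y$, so $Y$ is infinitesimally Hilbertian. For the same reason, (c) and the local form of (SL) hold on $Y_0$.

For small $r$, let $A_r$ be the $2r$-neighborhood of $S$ in $X$, so that $\Haus^3(A_r)\leq Cr^3$. By (b), there is a function $\chi_r\colon X\to[0,1]$ with compact support in $X_0$, equal to $1$ outside $A_r$, with $r|\nabla\chi_r|+r^2|\Delta\chi_r|\leq C$. We use the same notation for the pull-backs of $A_r$ and $\chi_r$ to $Y$. On either space, if $\varphi$ and $\Delta\varphi$ are bounded, the Leibniz rule gives
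\begin{equation}\label{EQ:CUTOFF}
|\Delta(\chi_r\varphi)-\Delta\varphi|\leq C\big(r^{-2}+r^{-1}|\nabla\varphi|\big)\mathbf{1}_{A_r},
\end{equation}
with $C$ depending on $\varphi$.

\begin{lemma}\label{LEM:GRAD}
If $g$ is Lipschitz on $Y$ and $f=(1-\Delta)^{-1}g$, then $|\nabla f|\in L^\infty(Y)$.
\end{lemma}

\begin{proof}
By the Markov property $f$ is bounded. Thus $\Delta f=f-g\in W^{1,2}\cap L^\infty$, and (c) applies on $Y_0$. Put $e=1+|\nabla f|^2$ and $v=e^{1/3}$. Note that $v\in L^3(Y)$.

\smallskip
\noindent\textbf{Step 1:} \emph{$\Delta v\geq-C$ on $Y_0$.}
The eigenvalues of the trace-free part of $H$ sum to zero, so each has absolute value at most $\sqrt{2/3}\,|H|$. Using $(a+b)^2\leq\frac98a^2+9b^2$, we bound the operator norm of $H$ by
\[
\|H\|^2\leq\Big(\sqrt{\tfrac23}\,|H|+\tfrac13|\Delta f|\Big)^2\leq\tfrac34|H|^2+(\Delta f)^2 .
\]
Hence $|\nabla e|^2=4|H\nabla f|^2\leq(3|H|^2+C)\,e$. Also,
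\[
\ip{\nabla f}{\nabla\Delta f}=|\nabla f|^2-\ip{\nabla f}{\nabla g}\geq-\tfrac14|\nabla g|^2\geq-C.
\]
Since $K\geq0$, inequality \eqref{EQ:BOCHNER} yields
\[
\Delta e\geq2|H|^2-C\geq\frac23\,\frac{|\nabla e|^2}{e}-C\quad\text{on }Y_0 .
\]
Test this against $\frac13e^{-2/3}\varphi$, where $\varphi\geq0$ is a bounded Sobolev function with compact support in $Y_0$. Each side produces the term $\frac29\int e^{-5/3}|\nabla e|^2\varphi$. Cancelling it and using $e\geq1$, we get $-\int\ip{\nabla v}{\nabla\varphi}\geq-C\int\varphi$.

\smallskip
\noindent\textbf{Step 2:} \emph{$v$ is bounded.}
Define $w$ on $X_0$ by $w(\pi y)=v(y)+v(\iota y)$. Then $w\in L^3(X)$ and $\Delta w\geq-C$ on $X_0$. Let $\varphi\geq0$ be a Lipschitz function on $X$ with bounded Laplacian. Since $\chi_r\varphi$ has compact support in $X_0$, we have $\int w\,\Delta(\chi_r\varphi)\geq-C\int\varphi$. By \eqref{EQ:CUTOFF} and H\"older's inequality,
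\[
\int w\,|\Delta(\chi_r\varphi)-\Delta\varphi|\leq C_\varphi\, r^{-2}\,\Haus^3(A_r)^{2/3}\,\|w\|_{L^3(A_r)}\leq C_\varphi\|w\|_{L^3(A_r)},
\]
which tends to $0$ with $r$. Therefore
\begin{equation}\label{EQ:SUB}
\int_X w\,\Delta\varphi\geq-C\int_X\varphi ,
\end{equation}
with $C$ independent of $\varphi$. Now let $\psi\geq0$ be bounded and let $t>0$. By (a), the function $P_t\psi$ is Lipschitz and $\Delta P_t\psi=P_{t/2}\Delta P_{t/2}\psi$ is bounded. So \eqref{EQ:SUB} gives $\frac{d}{dt}\int wP_t\psi\geq-C\int\psi$. Integrating over $0<t<1$, we obtain $\int w\psi\leq\int(P_1w+C)\psi$. Thus $w\leq P_1w+C$, and $P_1w$ is bounded by (a).
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{PRO:MAIN}]
We check the two conditions of Theorem~\ref{THM:BE}. If $|\nabla u|\leq1$, then $u$ has a representative that is locally $1$-Lipschitz on the length space $Y_0$. It is therefore $1$-Lipschitz and extends to the completion $Y$. This proves (SL).

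Let $f$ and $\varphi$ be as in (BE), and suppose first that $g=f-\Delta f$ is Lipschitz. Since $|H|^2\geq(\Delta f)^2/3$, inequality \eqref{EQ:BOCHNER} on $Y_0$ gives (BE), with $N=3$, for the pair $f$, $\chi_r\varphi$. By \eqref{EQ:CUTOFF} and the Cauchy--Schwarz inequality,
\[
\|\Delta(\chi_r\varphi)-\Delta\varphi\|_{L^1}\leq C\big(r+r^{1/2}\|\nabla\varphi\|_{L^2}\big).
\]
As $|\nabla f|$ is bounded by Lemma~\ref{LEM:GRAD}, we may let $r\to0$ and obtain (BE) for $f$, $\varphi$.

In general, choose Lipschitz functions $g_n$ converging to $f-\Delta f$ in $W^{1,2}$, and put $f_n=(1-\Delta)^{-1}g_n$. Then $f_n\to f$ and $\Delta f_n=f_n-g_n\to\Delta f$ in $W^{1,2}$. Since $\varphi$ and $\Delta\varphi$ are bounded, (BE) passes to the limit.
\end{proof}

\section{$\CD^*(2,3)$-Alexandrov spaces}\label{SEC:POS}

If $S=\emptyset$, we set $Y=X$ and $\iota=\mathrm{id}$. In either case $Y$ is a closed $3$-manifold satisfying $\RCD^*(K,3)$. Its universal cover $M$, with the lifted metric and measure, is again $\RCD^*(K,3)$ by \cite[Theorem~1.1]{MW}.

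Let $\Gamma$ be the group of all lifts to $M$ of $\mathrm{id}$ and $\iota$. It acts isometrically and properly discontinuously, and $M/\Gamma=X$. The points of $M$ over $S$ form a discrete set. Its complement is simply connected, and $\Gamma$ acts freely there. Hence $\Gamma\cong\pi_1(X_0)$, and
\begin{equation}\label{EQ:ISOLATED}
\text{every nontrivial element of $\Gamma$ has a discrete fixed point set.}
\end{equation}

The compact case is classical topology, and we argue as in \cite{GG}.

\begin{lemma}\label{LEM:COMPACT}
If $M$ is compact, then $X$ is homeomorphic to a spherical space form when $S=\emptyset$, and to $\Susp(\RP^2)$ when $S\neq\emptyset$.
\end{lemma}

\begin{proof}
The group $\Gamma$ is finite. By Perelman's elliptization theorem \cite{MT}, a closed $3$-manifold with finite fundamental group is a spherical space form. This settles the case $S=\emptyset$.

Otherwise, deleting small open cones around $S$ leaves a compact non-orientable $3$-manifold with fundamental group $\Gamma$. By a theorem of Epstein (\cite{Epstein}, \cite[Chapter~9]{Hempel}), the fundamental group of such a manifold, if finite, has order two. So $Y=M$ is simply connected, and hence $Y\cong\s^3$. The fixed point set of $\iota$ is finite and nonempty, so it has two points by Smith theory. By Livesay's theorem \cite{Livesay,Rubinstein}, an involution of $\s^3$ with two fixed points is conjugate to $\diag(1,-1,-1,-1)$. Its quotient is $\Susp(\RP^2)$.
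\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{THM:POS}]
A $\CD^*(2,3)$ space is compact, by the Bonnet--Myers theorem of \cite{BS}. So Lemma~\ref{LEM:COMPACT} applies.
\end{proof}

\section{$\CD^*(0,3)$-Alexandrov spaces}\label{SEC:NONNEG}

We keep the notation of Section~\ref{SEC:POS} and take $K=0$, in which case $\RCD^*(0,N)$ is the same as $\RCD(0,N)$. We use the splitting theorem.

\begin{theorem}[Gigli \cite{Splitting}]\label{THM:SPLIT}
An $\RCD(0,N)$ space that contains a line is isomorphic to a product $\R\times Z$. The factor $Z$ is $\RCD(0,N-1)$ if $N\geq2$, and is a point if $N<2$.
\end{theorem}

\begin{proof}[\bf Proof of Theorem~\ref{THM:NONNEG}]
By Lemma~\ref{LEM:COMPACT} we may assume that $M$ is not compact. We begin with the argument of Cheeger and Gromoll. By Theorem~\ref{THM:SPLIT}, $M=\R^k\times Z$, where $Z$ contains no line. Every line of $M$ is then parallel to $\R^k$, so $\Gamma$ preserves the splitting and acts cocompactly on $Z$. A noncompact proper geodesic space with a cocompact isometric action contains a line. Hence $Z$ is compact and $k\geq1$.

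For each $z\in Z$ there is $a\in\R^k$ such that $(a,z)$ does not lie over $S$. Near this point $M$ is locally isometric to $X$. So $Z$ is an Alexandrov space of dimension $3-k\leq2$, and therefore a topological manifold, possibly with boundary \cite[Chapter~10]{BBI}. Since $M$ is simply connected and has no boundary, the same is true of $Z$. Thus $Z$ is a point or a $2$-sphere.

If $Z$ is a point, then $M$ is Euclidean space and $Y$ is flat. Either $X=Y$, or $X=Y/\iota$ as in part (2) of the theorem.

Suppose now that $M=Z\times\R$ with $Z\cong\s^2$. Let $\Lambda$ be the image of $\Gamma$ in the isometry group of $\R$, and let $F$ be the kernel. Since $Z$ is compact, $F$ is finite and $\Lambda$ is discrete and cocompact. An element of $F$ that fixes a point fixes a line. So $F$ acts freely on $Z$ by \eqref{EQ:ISOLATED}. Hence $|F|\leq2$, and $Z/F$ is $\s^2$ or $\RP^2$.

\medskip
\noindent\textbf{Case 1:} \emph{$\Lambda$ is infinite cyclic.} Then $X$ is a bundle over the circle with fiber $Z/F$. Up to isotopy, $\s^2$ has two self-homeomorphisms and $\RP^2$ has one. So $X$ is $\s^2\times\s^1$, $\s^2\tilde\times\s^1$ or $\RP^2\times\s^1$.

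\medskip
\noindent\textbf{Case 2:} \emph{$\Lambda$ is infinite dihedral.} Let $t_0<t_1$ be consecutive centers of reflections in $\Lambda$. The stabilizer $G_i\subset\Gamma$ of $Z\times\{t_i\}$ has order $2|F|$, and by \eqref{EQ:ISOLATED} its nontrivial elements have finitely many fixed points on this sphere. By Ker\'ekj\'art\'o's theorem \cite{Kolev}, a finite group of homeomorphisms of $\s^2$ is conjugate to a subgroup of $\mathrm{O}(3)$. So we may regard $G_i$ as a subgroup of $\mathrm{O}(3)$ containing no reflection in a plane.

If $F$ were nontrivial, it would be $\{\pm I\}$. Then $G_i$, having order four, would contain a half-turn $\rho$, and with it the reflection $-\rho$. Hence $F$ is trivial, and the generator $\sigma_i$ of $G_i$ is $-I$ or a half-turn.

A level sphere between $t_0$ and $t_1$ cuts $X$ into two pieces, homeomorphic to
\[
\big(\s^2\times[-1,1]\big)\big/\,(x,t)\sim(\sigma_ix,-t),\qquad i=0,1.
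\]
View $\s^2\times[-1,1]$ as $\s^3$ with two polar caps removed. The $i$-th piece is then the complement of an open ball in $\s^3/\diag(\sigma_i,-1)$. This quotient is $\RP^3$ if $\sigma_i=-I$, and $\Susp(\RP^2)$ if $\sigma_i$ is a half-turn. The gluing map is immaterial, because a reflection of $\s^2$ commuting with $\sigma_i$ extends over the piece. Therefore $X$ is $\RP^3\#\RP^3$, $\RP^3\#\Susp(\RP^2)$ or $\Susp(\RP^2)\#\Susp(\RP^2)$, and only the first of these is a manifold.
\end{proof}

\begin{remark}[cf.~\cite{GGN}]\label{REM:EXAMPLE}
Let $\rho$ be a half-turn of the round sphere. Divide $\s^2\times\R$ by the group generated by $(x,t)\mapsto(-x,-t)$ and $(x,t)\mapsto(\rho x,2-t)$. The quotient is a closed Alexandrov space of nonnegative curvature, so it satisfies $\CD^*(0,3)$ by \cite{Petrunin}. By Case~2 it is $\RP^3\#\Susp(\RP^2)$. Its fundamental group is $\mathbb{Z}_2$, whereas $\Susp(\RP^2)$ and $\Susp(\RP^2)\#\Susp(\RP^2)$ are simply connected. Its manifold part has infinite dihedral fundamental group, whereas for a flat quotient this group contains $\mathbb{Z}^3$. So this space cannot be dropped from Theorem~\ref{THM:NONNEG}.
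\end{remark}

\end{document}
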